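\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ve}{\epsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Generalized Harper operators at irrational flux:\\ smoothness of gap boundaries and\\ motion along lattice directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near a rational flux, Landau quantization produces square root tips and corners in the spectrum of a periodic lattice Hamiltonian in a magnetic field. We prove that these singularities are absent at every irrational flux. For almost every Hamiltonian, and for every analytic one-frequency Schr\"odinger operator, all gap boundaries are differentiable outside a countable set of fluxes. We also show, on the lattice and in the plane, that at every irrational flux the ballistic states are exactly the absolutely continuous ones, and that they travel only along lattice directions.
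\end{abstract}

\section{Introduction: setting and main results.}

Let $\fh$ be a separable Hilbert space and $x\wedge y=x_1y_2-x_2y_1$. We study in $\ell^2(\bZ^2;\fh)$ the operators
\begin{equation}\label{model}
(h_\ve\psi)(x)=\sum_{y\in\bZ^2}e^{i\ve\,x\wedge y/2}\,h(x-y)\psi(y),
\end{equation}
whose symbol $h$ satisfies ($\|\cdot\|_1$ is the trace norm)
\begin{equation}\label{symb}
h(-m)=h(m)^*,\qquad \sum_m(1+|m|)^n\|h(m)\|_1<\infty\quad\text{for all }n .
\end{equation}
They include the magnetic matrices, that is, the translation invariant members of Nenciu's class of generalized Harper operators \cite{Ne}. The parameter $\ve$ is the flux through a unit cell; we call it rational or irrational according as $\ve/2\pi$ is. In Theorems \ref{t1} and \ref{t2} we take $\fh=\bC^N$.

Fix $\lambda\in\bR$. On the open set of fluxes for which $\lambda\notin\sigma(h_\ve)$ and $\lambda<\max\sigma(h_\ve)$, put
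\begin{equation}\label{edge}
E(\ve)=\min\big(\sigma(h_\ve)\cap(\lambda,\infty)\big).
\end{equation}
A \emph{gap boundary} is a function of this form, or its analogue below $\lambda$, which reduces to (\ref{edge}) on replacing $h$ by $-h$. The two ends of the spectrum are included.

The set $\sigma(h_\ve)$ is $1/2$-H\"older continuous in $\ve$ \cite{AMS,HR,Ne}, and by Bellissard's theorem \cite{Be} the gap boundaries are locally Lipschitz (see also \cite{Co,CP}). At rational fluxes neither statement can be improved \cite{Wi,RB,HS}. At a conical crossing of bands, such as the one of the Harper operator at $\ve=\pi$, a change $t$ of the flux opens gaps of width of order $|t|^{1/2}$. At a simple nondegenerate band minimum one has the Wilkinson--Rammal formula
\begin{equation}\label{WR}
E(\ve+t)=E(\ve)+\mu t+c|t|+o(t),\qquad c>0,
\end{equation}
where $\mu$ is an orbital moment and $c|t|$ is the lowest Landau level. Since the rationals are dense, one might expect singularities of the same strength at some irrational fluxes, at least at Liouville ones. This never happens.

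\begin{theorem}\label{t1}
Let $h$ satisfy (\ref{symb}) and let $\ve$ be irrational.

i. For every $E\in\sigma(h_\ve)$ and $R<\infty$, as $t\to0$,
\begin{equation}\label{tip}
\sup_{|E'-E|\le R|t|^{1/2}}\big|\dist(E',\sigma(h_{\ve+t}))-\dist(E',\sigma(h_\ve))\big|=o(|t|^{1/2}).
\end{equation}

ii. If $p_n/q_n$ are the continued fraction convergents of $\ve/2\pi$, the Lebesgue measure of $\sigma(h_{2\pi p_n/q_n})$ converges to that of $\sigma(h_\ve)$.

iii. For every gap boundary (\ref{edge}) defined at $\ve$ there is $\mu\in\bR$ such that
\begin{equation}\label{super}
E(\ve+t)\le E(\ve)+\mu t+o(t),\qquad t\to0 .
\end{equation}
\end{theorem}

Corners of the orientation opposite to (\ref{WR}) can occur at an irrational flux, for instance where the bottoms of the spectra of two direct summands cross. So one has to allow a countable exceptional set in a general differentiability theorem. We call $E$ \emph{strictly differentiable} at $\ve$ if $(E(\ve')-E(\ve''))/(\ve'-\ve'')$ has a limit as $\ve',\ve''\to\ve$, $\ve'\ne\ve''$.

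\begin{theorem}\label{t2}
In each of the following cases there is a countable set of fluxes outside which all gap boundaries are strictly differentiable.

i. (Almost every symbol.) Let $h^0$ satisfy (\ref{symb}) and $\eta,\beta>0$. Choose the real and imaginary parts of the entries of $h(m)-h^0(m)$ uniformly in $[-\eta e^{-\beta|m|},\eta e^{-\beta|m|}]$, independently except for the constraint $h(-m)=h(m)^*$. Then the assertion holds almost surely.

ii. (Every analytic potential.) Let $V(\theta)=\sum_lV_le^{il\theta}$ be real analytic, $N=1$, $h(\pm1,0)=1$, $h(0,l)=V_l$, and $h=0$ elsewhere. Thus $\sigma(h_\ve)$ is the union over $\theta$ of the spectra of
\begin{equation}\label{qp}
\psi\mapsto\psi(n+1)+\psi(n-1)+V(\theta+n\ve)\psi(n).
\end{equation}
In this case, moreover, both one-sided derivatives exist at every irrational flux.
\end{theorem}

The derivative is the orbital moment (\ref{T}) of an eigenstate at the edge. Behind both theorems is the fact that, at irrational flux, a pure eigenstate can propagate in at most one direction. This fact also has a dynamical form.

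\begin{theorem}\label{t3}
Let $\ve$ be irrational. Let $\mathsf H$ be either $h_\ve$, with arbitrary $\fh$, or the operator
\begin{equation}\label{cont}
\big(-i\nabla-A_0(x)-\tfrac\ve2(-x_2,x_1)\big)^2+V(x)\quad\text{in }L^2(\bR^2),
\end{equation}
with $A_0$, $V$ smooth, real and $\bZ^2$-periodic. For every unit vector $\psi$, the distribution of $x/t$ in the state $e^{-it\mathsf H}\psi$ converges weakly, as $t\to\infty$, to a probability measure $\nu_\psi$ on $\bR^2$, and:

i. $\nu_\psi(\bR^2\setminus\{0\})=\|P_{ac}(\mathsf H)\psi\|^2$;

ii. $\nu_\psi$ is concentrated on the union of the lines $\bR b$, $b\in\bZ^2$.
\end{theorem}

Let us compare with earlier work. For general $h$, the best result on gap boundaries at irrational flux that we know of is the Lipschitz bound of \cite{Be}, which gives differentiability only outside an unspecified null set. The idea of deducing Theorem \ref{t1}.ii from continuity of the spectrum is due to \cite{AMS} and \cite{La}. The H\"older exponent $1/2$ just fails to give it for fluxes of bounded type. It was proved for all irrational fluxes for (\ref{qp}) in \cite{JM} and for singular Jacobi matrices in \cite{BJK}, where further references can be found.

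At rational flux $\nu_\psi$ is the distribution of the group velocity \cite{AK}, and Theorem \ref{t3}.ii fails already for the discrete Laplacian. Motion along one axis of the anisotropic Harper model is discussed in \cite{BBC}. Theorem \ref{t3}.ii may be viewed as an exact quantum counterpart, in two dimensions, of the integrality of open semiclassical orbits \cite{NM}. Every lattice direction occurs for some $h$: the subcritical almost Mathieu operator has absolutely continuous spectrum, and the class (\ref{model}) is invariant under $SL(2,\bZ)$. Half of Theorem \ref{t3}.i is a Guarneri type argument \cite{Gu}, in the spirit of \cite{BGS}.

We follow \cite{RB,Be} in representing a change of flux by a canonical pair of operators, and Riedel \cite{Ri} in replacing Bloch waves by eigenstates of the rotation algebra. A \emph{Weyl system} of flux $\ve$ is a family of unitaries $W(m)$, $m\in\bZ^2$, on a Hilbert space $\cH$, with
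$$
W(m)W(n)=e^{i\ve\,m\wedge n/2}W(m+n).
$$
There are two main new ingredients. One is the degeneracy of the effective mass, Lemma \ref{mass}. The other is the following statement about conserved currents, in which no Hamiltonian appears.

\begin{proposition}\label{lock}
Let $W$ be an irreducible Weyl system of irrational flux. There is $b\in\bZ^2\setminus\{0\}$ with the following property. If $Z_m$ are trace class operators on $\cH$ such that $\sum_m|m|\,\|Z_m\|_1<\infty$ and
\begin{equation}\label{cons}
\sum_m\big(W(m)Z_mW(m)^*-Z_m\big)=0,
\end{equation}
then $\sum_m m\Tr Z_m\in\bC b$.
\end{proposition}

We do not prove Theorem \ref{t2} for every $h$. The case left open is that of several pure eigenstates at the same edge which propagate in different directions.

\section{The proofs.}

Scalar products are antilinear on the left, $e_1,e_2$ is the standard basis of $\bZ^2$, and $C$ denotes constants which may change from line to line. Given a Weyl system and a symbol $a$, put
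$$
\alpha_m(Z)=W(m)ZW(m)^*,\qquad \hat a(k)=\sum_me^{ik\cdot m}a(m)\otimes W(m),\qquad \hat a=\hat a(0).
$$
We write $\partial_j$ for $\partial/\partial k_j$ at $k=0$. For the system $(W(m)\psi)(x)=e^{i\ve m\wedge x/2}\psi(x-m)$ on $\ell^2(\bZ^2)$ one has $\hat h=h_\ve$. This system generates the rotation algebra $\mathcal A_\ve$. Every Weyl system of flux $\ve$ defines a representation of $\mathcal A_\ve$, which is faithful if $\ve$ is irrational. In particular $\sigma(\hat h(k))\subset\sigma(h_\ve)$ for all $k\in\bR^2$. We shall also use the systems on $\ell^2(\bZ)$ given by
\begin{equation}\label{1d}
(W(e_1)\psi)(n)=\psi(n+1),\qquad (W(e_2)\psi)(n)=e^{i(\theta+n\ve)}\psi(n).
\end{equation}

\begin{lemma}\label{sieve}
Let $\ve$ be irrational, $q$ a continued fraction denominator of $\ve/2\pi$, and $a$ a symbol supported in $[-q,q]^2$. Then $\|\hat a\|^2\le15q\sum_m\|a(m)\|_2^2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.
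\end{lemma}

{\em Proof.} In the system (\ref{1d}), $(\hat a\psi)(n)=\sum_{|j|\le q}a_j(\theta+n\ve)\psi(n+j)$. Here $a_j$ is a trigonometric polynomial whose coefficients are, up to phases, the $a(j,l)$. Any $q$ consecutive points $n\ve/2\pi$ are $1/(2q)$-separated modulo $1$. By the large sieve inequality \cite{Mo}, a block of $q$ consecutive rows therefore has squared Hilbert--Schmidt norm at most $(2q+1+2q)\sum_m\|a(m)\|^2_2$. Each column meets at most three such blocks. \qed

\bigskip
{\em Proof of Proposition \ref{lock}.}

Telescoping $\alpha_m-1$ along a shortest lattice path from $0$ to $m$ turns (\ref{cons}) into
\begin{equation}\label{div}
(\alpha_{e_1}-1)X_1+(\alpha_{e_2}-1)X_2=0,
\end{equation}
with $X_j$ of trace class and $\Tr X_j=\sum_mm_j\Tr Z_m$. The Hermitian and anti-Hermitian parts of $X_j$ satisfy the same equation. The vectors $(\Tr X_1,\Tr X_2)$ of the self-adjoint solutions form a subspace of $\bR^2$. If this subspace lies in no line $\bR b$, it contains a vector with rationally independent components. Suppose that it does. By (\ref{div}), the operators $c(e_1)=-X_2$, $c(e_2)=X_1$ extend to a cocycle,
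$$
c(m+n)=c(m)+\alpha_m(c(n)),
$$
and $\Tr c(m)=m_2\Tr X_1-m_1\Tr X_2\ne0$ for $m\ne0$.

Let $f\in\bZ^2$ be primitive and $f\wedge f'=1$. Since $(\alpha_{f'}-1)c(f)=(\alpha_f-1)c(f')$,
\begin{equation}\label{inv}
\Tr\big(A\,\alpha_{f'}(c(f))\big)=\Tr(A\,c(f))\quad\text{whenever }[A,W(f)]=0.
\end{equation}
Hence the measure $F\mapsto\Tr(F(W(f))c(f))$ on the circle is invariant under an irrational rotation, and so is a nonzero multiple of Lebesgue measure. The absolutely continuous subspace of $W(f)$ is thus nonzero. It reduces $W$, so it equals $\cH$. The multiplicity function is rotation invariant, hence constant. We may therefore take $\cH=L^2(\bT,d\theta/2\pi;\mathfrak k)$ and $W(f)=e^{i\theta}$. Then $W(f')$ is a rotation followed by multiplication by a unitary valued function.

To a trace class operator $X=\sum|\xi_i\ra\la\eta_i|$ associate the integrable trace class valued function $X^\flat(\theta)=\sum|\xi_i(\theta)\ra\la\eta_i(\theta)|$. It is determined by the numbers $\Tr(AX)$ with $[A,W(f)]=0$. By (\ref{inv}), the self-adjoint operator of multiplication by $c(f)^\flat$ commutes with $W(f')$. It also commutes with $W(f)$, so it is a real constant $\gamma_f$. Consequently
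\begin{equation}\label{quant}
\gamma_f\ne0,\qquad r_f:=\dim\mathfrak k<\infty,\qquad \Tr c(f)=\gamma_fr_f .
\end{equation}

Let $Q$ be the projection onto the constant functions. Then $Q^\flat=1$ and the projections $\alpha_{nf}(Q)$ are mutually orthogonal. The operator $c(f)-\gamma_fQ$ annihilates the commutant of $W(f)$. By the Hahn--Banach theorem it lies in the trace norm closure of the range of $\alpha_f-1$, so its ergodic averages tend to zero. This gives
\begin{equation}\label{proj}
\|c(Lf)-\gamma_fP_{f,L}\|_1=o(L),\qquad L\to\infty,
\end{equation}
where $P_{f,L}=\sum_{n=0}^{L-1}\alpha_{nf}(Q)$ is a projection of rank $r_fL$.

Now take $f=ne_1+e_2$ with $nr_{e_1}>r_{e_2}$. The identity $c(Lf)=c(Lne_1)+\alpha_{Lne_1}(c(Le_2))$ and (\ref{proj}) give
$$
\|\gamma_{e_1}P'+\gamma_{e_2}P''-\gamma_fP_{f,L}\|_1=o(L),
$$
with projections $P'$, $P''$ such that $\operatorname{rank}P'\ge\operatorname{rank}P''+L$. The projection $\Pi$ onto $\operatorname{ran}P'\cap\ker P''$ has rank at least $L$, and $\|(\gamma_{e_1}-\gamma_fP_{f,L})\Pi\|_1=o(L)$. On the other hand this norm is at least $L\min(|\gamma_{e_1}|,|\gamma_{e_1}-\gamma_f|)$. Hence $\gamma_f=\gamma_{e_1}$. By (\ref{quant}), $\Tr c$ then vanishes at the nonzero vector $r_{e_1}f-r_fe_1$, a contradiction. \qed

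\medskip
Let $W$ be as in Proposition \ref{lock} and let $\Omega\in\fh\otimes\cH$ be an eigenvector of $\hat h$. The partial trace over $\fh$ of the identity $[\hat h,|\Omega\ra\la\Omega|]=0$ is (\ref{cons}) with $Z_m=\Tr_\fh(h(m)|\Omega\ra\la\Omega|)W(m)$. Therefore
\begin{equation}\label{vel}
\big(\la\Omega,\partial_1\hat h\,\Omega\ra,\la\Omega,\partial_2\hat h\,\Omega\ra\big)\in\bR b .
\end{equation}

\bigskip
{\em Proof of Theorem \ref{t1}.i and ii.}

For $E\in\sigma(h_\ve)$ let $\cS(\ve,E)$ be the set of states $\omega$ of $M_N(\bC)\otimes\mathcal A_\ve$ with $\omega((h_\ve-E)^2)=0$. It is a nonempty compact face of the state space, so its extreme points are pure. By the GNS construction, each $\omega\in\cS(\ve,E)$ is given by a Weyl system and a cyclic unit vector $\Omega\in\bC^N\otimes\cH$ with $\hat h\Omega=E\Omega$. The system is irreducible if $\omega$ is pure. We write $g(k)=\hat h(k)-E$, $g=g(0)$, and $P$ for the projection onto $\ker g$.

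States at different fluxes are compared through their values on finitely supported symbols. Positivity and the eigenvalue equation pass to limits. So if $\ve_n\to\ve$ and $E_n\to E$, every sequence $\omega_n\in\cS(\ve_n,E_n)$ has a subsequence converging to an element of $\cS(\ve,E)$. The same holds if the symbol varies with $n$ and converges in $\ell^1$.

Let $\kappa_1,\kappa_2$ be a canonical pair on $L^2(\bR)$ with $[\kappa_1,\kappa_2]=-i\operatorname{sgn}t$, and $K=|t|^{1/2}\kappa$. Then $W(m)\otimes e^{im\cdot K}$ is a Weyl system of flux $\ve+t$. Let $g_t$ denote $\hat h-E$ in this system. For a normalized Schwartz function $\xi$, a unit vector $\Omega\in\ker g$ and arbitrary vectors $\chi_1,\chi_2$, put
$$
\Phi=\Omega\otimes\xi+\sum_j\chi_j\otimes K_j\xi,\qquad r_j=g\chi_j+\partial_j\hat h\,\Omega .
$$
Taylor's formula gives
\begin{equation}\label{trial}
g_t\Phi=\sum_jr_j\otimes K_j\xi+\sum_{j,l}\big(\partial_j\hat h\,\chi_l+\tfrac12\partial_j\partial_l\hat h\,\Omega\big)\otimes K_jK_l\xi+O(|t|^{3/2}).
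\end{equation}
The error depends only on $h$, $\xi$ and $\|\chi_j\|$. With $\chi_j=0$ one recovers the $1/2$-H\"older continuity of the spectrum. We distinguish two cases.

Suppose first that $\omega(\partial_j\hat h)\ne0$ for some $j$ and some $\omega\in\cS(\ve,E)$. By the Krein--Milman theorem we may take $\omega$ pure. By (\ref{vel}), $P\partial_j\hat hP=b_jv_0$ with $v_0$ self-adjoint and nonzero. Fix $\gamma\in\sigma(v_0)\setminus\{0\}$ and $s\in\bR$. Choose first $\xi$ with $(\gamma\,b\cdot\kappa-s)\xi$ small, then $\Omega\in\ker g$ with $(v_0-\gamma)\Omega$ small, and then $\chi_j$ with $r_j$ close to $P\partial_j\hat h\,\Omega$. By (\ref{trial}),
$$
\dist(E+s|t|^{1/2},\sigma(h_{\ve+t}))=o(|t|^{1/2}).
$$
Replacing $\kappa$ by the constant vector $sb/(\gamma|b|^2)$ gives the same for $\sigma(h_\ve)$. Distance functions are $1$-Lipschitz, so both estimates are uniform for $|s|\le R$, and (\ref{tip}) follows.

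In the remaining case $P\partial_j\hat hP=0$ in every Weyl system. It is enough to show that
\begin{equation}\label{seq}
\dist(E_n,\sigma(h_{\ve_n+t_n}))=o(|t_n|^{1/2})
\end{equation}
whenever $\ve_n\to\ve$, $t_n\to0$ and $\sigma(h_{\ve_n})\ni E_n\to E$. Indeed, (\ref{tip}) follows on applying (\ref{seq}) to the point nearest to $E'$ in each of the two spectra. Passing to a subsequence, let $\omega_n\in\cS(\ve_n,E_n)$ converge to $\omega$, with cyclic vectors $\Omega_n$ and $\Omega$. The vector $\partial_j\hat h\,\Omega$ lies in the closure of the range of $g$. So, given $\eta>0$, there are finitely supported symbols $a_j$ with $\|(g\hat a_j+\partial_j\hat h)\Omega\|<\eta$. The same inequality holds for $\Omega_n$ when $n$ is large. Now (\ref{trial}), with $\chi_j=\hat a_j\Omega_n$ and a fixed $\xi$, bounds the left side of (\ref{seq}) by $C\eta|t_n|^{1/2}+O(t_n)$. This proves part i.

For part ii, note that $\sigma_n=\sigma(h_{2\pi p_n/q_n})$ is a union of at most $Nq_n$ intervals and that $|\ve-2\pi p_n/q_n|\le2\pi q_n^{-2}$. Fix $\eta>0$. By (\ref{tip}), each $E\in\sigma(h_\ve)$ lies within $\eta/q_n$ of $\sigma_n$ for all large $n$. Fatou's lemma gives $|\sigma(h_\ve)|\le\liminf|\sigma_n|+2N\eta$. The inequality $\limsup|\sigma_n|\le|\sigma(h_\ve)|$ follows from continuity of the spectrum. \qed

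\bigskip
{\em Proof of Theorem \ref{t1}.iii.}

From now until the end of the proof of Theorem \ref{t2}, $E=E(\ve)$. Fix $d>0$ such that $(E(\ve')-2d,E(\ve'))$ does not meet $\sigma(h_{\ve'})$ for $\ve'$ near $\ve$. As in \cite{BB}, a quadratic polynomial moves the edge to the bottom of the spectrum. In any Weyl system of flux $\ve$,
$$
H(k):=g(k)+g(k)^2/d\ge0,\qquad H:=H(0),\qquad\ker H=\ker g .
$$
Since $H(k)\ge0$ has bounded second derivatives, $\pm k\cdot\partial H\le H+C|k|^2$ for all $k$. Hence
\begin{equation}\label{gl}
|\la\varphi,\partial_jH\varphi\ra|\le C\|H^{1/2}\varphi\|\,\|\varphi\|,\qquad H(k)\ge\tfrac12H-C|k|^2 .
\end{equation}
Insert $\varphi=\Omega+s\psi$ with $\Omega\in\ker g$ and let $s\to0$ in $\bC$. This gives $|\la\psi,\partial_jH\Omega\ra|\le C\|H^{1/2}\psi\|\|\Omega\|$. Thus $\partial_jH\,P=H^{1/2}B_j$, with $B_j$ bounded and $PB_j=0$. Put $B(k)=k_1B_1+k_2B_2$ and define the inverse effective mass on $\ker g$ by
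$$
D(k)=\tfrac12P(k\cdot\partial)^2H\,P-B(k)^*B(k).
$$
If $\varphi_\delta=\Omega+\delta\chi+O(\delta^2)$ and $\zeta=H^{1/2}\chi+B(k)\Omega$, then
\begin{equation}\label{var}
\la\varphi_\delta,H(\delta k)\varphi_\delta\ra=\delta^2\big(\la\Omega,D(k)\Omega\ra+\|\zeta\|^2\big)+O(\delta^3).
\end{equation}
A suitable $\chi$ makes $\zeta$ arbitrarily small, so $D(k)\ge0$.

We have $\partial_jH\Omega=(1+g/d)\partial_j\hat h\,\Omega$, and $1+g/d$ is invertible. So $1/|x|$ is integrable, with a uniform bound, against the spectral measure of $g$ in $\partial_j\hat h\,\Omega$. For $\omega\in\cS(\ve,E)$ we can therefore define
\begin{equation}\label{T}
\begin{gathered}
T_{jl}(\omega)=\tfrac12\omega(\partial_j\partial_l\hat h)-\lim_{s\downarrow0}\omega\big(\partial_j\hat h\,(g+s)^{-1}\partial_l\hat h\big),\\
\mu(\omega)=\operatorname{Im}T_{12}(\omega),\qquad D_\omega(k)=\sum_{j,l}T_{jl}(\omega)k_jk_l .
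\end{gathered}
\end{equation}
These are bounded affine functions of $\omega$. One has $D_\omega(k)=\la\Omega,D(k)\Omega\ra$, because the two terms $\|k\cdot\partial\hat h\,\Omega\|^2/d$ arising in $D(k)$ cancel.

The next lemma is the corrector argument of homogenization theory, in the form going back to \cite{KV}.

\begin{lemma}\label{hom}
Let $R_\delta(k)=(\delta^{-2}H(\delta k)+1)^{-1}$. For $k\in\bR^2$ and $\Omega\in\ker g$, one has $R_\delta(k)(D(k)+1)\Omega\to\Omega$ as $\delta\to0$.
\end{lemma}

{\em Proof.} By (\ref{gl}), $\delta^{-2}H+1\le C_k(\delta^{-2}H(\delta k)+1)$. Hence $\|R_\delta(k)\psi\|\le C_k\|R_\delta(0)^{1/2}\psi\|$ for all $\psi$. With $\chi$ and $\zeta$ as in (\ref{var}),
$$
(\delta^{-2}H(\delta k)+1)(\Omega+\delta\chi)-(D(k)+1)\Omega=\delta^{-1}H^{1/2}\zeta+\varphi+O(\delta),
$$
where $\varphi=k\cdot\partial H\chi+\frac12(k\cdot\partial)^2H\Omega-D(k)\Omega$ satisfies $P\varphi=B(k)^*\zeta$. Moreover $\|R_\delta(0)^{1/2}\delta^{-1}H^{1/2}\|\le1$, and $R_\delta(0)^{1/2}\to P$ strongly. So the upper limit of $\|\Omega-R_\delta(k)(D(k)+1)\Omega\|$ is at most $C_k\|\zeta\|$, which is arbitrarily small. \qed

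\medskip
We transfer this to the lattice. Let $h_\ve$ act on $\bC^N\otimes\cH$-valued functions, trivially on the factor $\cH$. For a $\bC^N\otimes\cH$-valued Schwartz function $u(y)=\int\tilde u(k)e^{-ik\cdot y}dk$, put $(J_\delta u)(x)=W(x)^*u(\delta x)$, $x\in\bZ^2$. The Weyl relations give
\begin{equation}\label{int}
h_\ve J_\delta u=J_\delta w,\qquad\tilde w(k)=\hat h(\delta k)\tilde u(k).
\end{equation}
Given $u\in C_0^\infty(\bR^2;\ker g)$, let $f=(D(i\nabla)+1)u$ and $\tilde u_\delta(k)=R_\delta(k)\tilde f(k)$. With $\mathbf H=(h_\ve-E)+(h_\ve-E)^2/d$, we get from (\ref{int})
\begin{equation}\label{sol}
(\delta^{-2}\mathbf H+1)J_\delta u_\delta=J_\delta f .
\end{equation}
By Lemma \ref{hom}, $\tilde u_\delta\to\tilde u$ pointwise, and $\|\tilde u_\delta(k)\|\le\|\tilde f(k)\|$. So $u_\delta\to u$ in the Sobolev space of order two. The Sobolev inequality on squares of side $\delta$ then gives
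\begin{equation}\label{l2}
\delta\,\|J_\delta u_\delta-J_\delta u\|_{\ell^2}\to0 .
\end{equation}

\begin{lemma}\label{mass}
If $\ve$ is irrational and $\omega\in\cS(\ve,E)$ is pure, the quadratic form $D_\omega$ is degenerate.
\end{lemma}

{\em Proof.} The use of entropy increments below was suggested by their role in the study of harmonic functions \cite{BDKY}. Fix a unit vector $\xi\in\cH$. For compactly supported Riemann integrable $\phi$ put
$$
M_\delta(\phi)=\delta^2\sum_x\phi(\delta x)\,\alpha_{-x}(|\xi\ra\la\xi|),\qquad\text{so that}\quad\limsup_{\delta\to0}\|M_\delta(\phi)\|_1\le\|\phi\|_{L^1}.
$$
By irreducibility and the Hahn--Banach theorem, the ranges of $\alpha_{e_1}-1$ and $\alpha_{e_2}-1$ span a dense subspace of the traceless trace class operators. Summation by parts therefore shows that, for $\phi\in C_0^\infty$ and $X$ of trace class,
\begin{equation}\label{ave}
\Big\|\delta^2\sum_x\phi(\delta x)\alpha_{-x}(X)-(\Tr X)M_\delta(\phi)\Big\|_1\to0 .
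\end{equation}

Let $u,w\in C_0^\infty(\bR^2)$ be real, $f=(D(i\nabla)+1)u\Omega$ and $f'=(D(i\nabla)+1)w\Omega$. The operator $\mathbf R=(\delta^{-2}\mathbf H+1)^{-1}$ is self-adjoint and acts on $\ell^2(\bZ^2;\bC^N)$ only. So the partial trace over this space of
$$
\delta^2\big(|\mathbf RJ_\delta f\ra\la J_\delta f'|-|J_\delta f\ra\la\mathbf RJ_\delta f'|\big)
$$
is zero. By (\ref{sol}) and (\ref{l2}) we may replace $\mathbf RJ_\delta f$ and $\mathbf RJ_\delta f'$ by $J_\delta(u\Omega)$ and $J_\delta(w\Omega)$, with an error $o(1)$ in trace norm. Then (\ref{ave}) gives
$$
\big\|M_\delta\big(uD_\omega(\nabla)w-wD_\omega(\nabla)u\big)\big\|_1\to0 .
$$
Apply this to the pairs $(u,y_j)$ and $(y_ju,1)$, with the second function cut off far from the support of $u$, and subtract. We obtain $M_\delta(\sum_l\operatorname{Re}T_{jl}(\omega)\,\partial u/\partial y_l)\to0$ for $j=1,2$.

Suppose that $D_\omega$ is nondegenerate. Then $M_\delta(\partial u/\partial y_l)\to0$ for both $l$. Hence $M_\delta(\phi)\to0$ for all $\phi\in C_0^\infty$ of zero mean and, by approximation, for the difference of the indicators of two unit squares. Let $\rho_L=M_{1/L}(1_{[0,1)^2})$, a density matrix of finite rank. Then $\rho_{2L}$ is the mean of four unitary conjugates $\sigma_i$ of $\rho_L$, and $\|\sigma_i-\rho_{2L}\|_1\to0$ as $L\to\infty$.

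For density matrices of finite rank with $\sigma\le4\rho$, operator concavity of the logarithm gives
$$
\Tr\sigma(\ln\sigma-\ln\rho)\le\Tr\Big((\sigma-\rho)\int_0^\infty(\rho+s)^{-1}\sigma(\rho+s)^{-1}ds\Big)\le4\|\sigma-\rho\|_1 .
$$
So the entropy $S(\rho)=-\Tr\rho\ln\rho$ satisfies
$$
0\le S(\rho_{2L})-S(\rho_L)=\tfrac14\sum_i\Tr\sigma_i(\ln\sigma_i-\ln\rho_{2L})\to0,
$$
and $S(\rho_{2^n})=o(n)$.

On the other hand, Lemma \ref{sieve} with $a(m)=\overline{\la\xi,W(m)\xi\ra}$ gives
$$
\sum_{m\in[-q,q]^2}|\la\xi,W(m)\xi\ra|^2\le15q.
$$
For $L=2^n\in(q/2,q]$ it follows that $\Tr\rho_L^2\le15q/L^2\le30/L$. Hence $S(\rho_{2^n})\ge-\ln\Tr\rho_{2^n}^2\ge n\ln2-\ln30$ for infinitely many $n$, a contradiction. \qed

\begin{lemma}\label{dini}
Let $\ve_n\to\ve$, and let $\omega_n\in\cS(\ve_n,E(\ve_n))$ converge to a state $\omega$ for which $D_\omega$ is degenerate. Then
$$
\limsup_{n\to\infty}\ \limsup_{t\to0}\ \frac{E(\ve_n+t)-E(\ve_n)-t\mu(\omega)}{|t|}\le0 .
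$$
\end{lemma}

{\em Proof.} For small $t$ the spectrum of $g_t$ lies in $(-\infty,-3d/2]\cup[E(\ve+t)-E,\infty)$. Hence $g_t+g_t^2/d\ge E(\ve+t)-E$. Take $\xi$ even, so that $\la\xi,\kappa_j\xi\ra=0$. Evaluating the last inequality on $\Phi$ and using (\ref{trial}),
\begin{equation}\label{up}
E(\ve+t)-E(\ve)\le t\operatorname{Im}T^\chi_{12}+|t|\sum_{j,l}\operatorname{Re}T^\chi_{jl}\,\la\xi,\kappa_j\kappa_l\xi\ra+O(|t|^{3/2}),
\end{equation}
where $T^\chi$ is the Hermitian matrix
$$
T^\chi_{jl}=\la\chi_j,r_l\ra+\la\partial_j\hat h\,\Omega,\chi_l\ra+\tfrac12\la\Omega,\partial_j\partial_l\hat h\,\Omega\ra+\la r_j,r_l\ra/d .
$$
For $\chi_j=-(g+s)^{-1}\partial_j\hat h\,\Omega$ we have $r_j=-s\chi_j$, and $s\|\chi_j\|^2\to0$ as $s\downarrow0$ by dominated convergence. Thus $T^\chi\to T(\omega)$.

By assumption $D_\omega(k)=(p\cdot k)^2$ for some $p\in\bR^2$. For each sign of $t$ choose a centred Gaussian $\xi$ with $\|p\cdot\kappa\,\xi\|$ small. By cyclicity, choose finitely supported symbols $a_j$ such that $T^\chi$ is close to $T(\omega)$ for $\chi_j=\hat a_j\Omega$. The matrices $T^\chi$ built from $\Omega_n$ and $\hat a_j\Omega_n$ converge to this one. It remains to apply (\ref{up}) at $\ve_n$. \qed

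\medskip
Taking $\ve_n=\ve$ and $\omega_n=\omega$ pure, Lemmas \ref{mass} and \ref{dini} give (\ref{super}) with $\mu=\mu(\omega)$. This completes the proof of Theorem \ref{t1}. \qed

\bigskip
{\em Proof of Theorem \ref{t2}.}

Recall Dini's theorem: the difference quotients of a continuous function on an interval are bounded above by the supremum of its upper right derivative, and below by the infimum of its lower left derivative. Together with (\ref{up}) for a fixed $\xi$, it recovers the Lipschitz bound of \cite{Be}. The constant depends only on $d$ and $\sum(1+|m|)^2\|h(m)\|$.

Suppose that at a given flux
\begin{equation}\label{crit}
D_\omega\ \text{is degenerate for every }\omega\in\cS(\ve,E(\ve)),
\end{equation}
and let $\mu_-$ and $\mu_+$ be the infimum and supremum of $\mu$ on this set. By Lemma \ref{dini}, compactness and Dini's theorem, all limit points of $(E(\ve')-E(\ve''))/(\ve'-\ve'')$ as $\ve',\ve''\to\ve$ lie in $[\mu_-,\mu_+]$. Lemma \ref{dini} for constant sequences then shows that the right derivative at $\ve$ is $\mu_-$ and the left derivative is $\mu_+$. If they agree, $E$ is strictly differentiable at $\ve$.

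A function has unequal one-sided derivatives at only countably many points, and in (\ref{edge}) it suffices to take $\lambda$ rational. So we have to prove (\ref{crit}) outside a countable set in case i, and at every irrational flux in case ii.

\medskip
{\em Case i.} By Lemma \ref{mass} it is enough to show that, almost surely, $\cS(\ve,E(\ve))$ is a single point for all but countably many $\ve$. Each random coordinate $u$ enters $h$ through a term $ua$, where $a$ is a finitely supported self-adjoint symbol, and these symbols separate states.

Fix one such $a$, rationals $\lambda$ and $r<r'$, and an integer $n$. Let $\mathcal Z$ be the set of pairs $(\ve,h)$, with $h$ in the support of our measure, such that $|\ve|\le n$, $\dist(\lambda,\sigma(h_\ve))\ge1/n$, and there are $\omega,\omega'\in\cS(\ve,E(\ve))$ with $\omega(\hat a)\le r$ and $\omega'(\hat a)\ge r'$. This set is compact, so the $h$ over which it has infinitely many points form a Borel set. There are countably many choices of $(a,\lambda,r,r',n)$, and it suffices to prove that each of these Borel sets is null.

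Freeze all coordinates except $u$, and write $E(\ve,u)$. Evaluate $(g+s\hat a)+(g+s\hat a)^2/d$ in an edge state $\omega$. As in Lemma \ref{dini}, for small $s$,
$$
E(\ve,u+s)\le E(\ve,u)+s\,\omega(\hat a)+Cs^2 .
$$
If $(\ve,u)$ and $(\ve',u')$ are nearby points of $\mathcal Z$ with $s=u'-u>0$, then
$$
E(\ve,u')-E(\ve,u)\le rs+Cs^2,\qquad E(\ve',u)-E(\ve',u')\le-r's+Cs^2 .
$$
Adding, and using the Lipschitz bound in the flux, we get $(r'-r)s\le C|\ve-\ve'|+2Cs^2$. So the slice of $\mathcal Z$ is covered by finitely many graphs of Lipschitz functions $u=u(\ve)$. A Lipschitz function on a bounded interval takes almost every value only finitely often. Fubini's theorem finishes the proof in case i.

\medskip
{\em Case ii.} Let $\ve$ be irrational and $W_j=W(e_j)$. We proceed in three steps.

\smallskip
{\em Step 1. If $f\in\{e_1,e_2\}$ and the spectral measure of $W(f)$ in $\Omega\in\ker g$ is singular, then $\la\Omega,D(k)\Omega\ra=0$ for $k\perp f$.}

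Take $k$ with $k\cdot m=f\wedge m$. Any real trigonometric polynomial $G$ of mean one can be written as $G(z)=1+F(e^{i\ve}z)-F(z)$ with $F$ a real trigonometric polynomial. Put $Y=F(W(f))$ and $G_m=k\cdot m+\alpha_{-m}(Y)-Y$. Up to sign, $G_m$ is a sum of $|f\wedge m|$ rotates of $G$, evaluated at $W(f)$. Also
$$
e^{i\delta Y}\hat h(\delta k)e^{-i\delta Y}=\sum_mh(m)W(m)e^{i\delta G_m},\qquad W(m)G_m=-G_{-m}W(m).
$$
Now (\ref{var}) with $\varphi_\delta=e^{-i\delta Y}\Omega$ gives
$$
\la\Omega,D(k)\Omega\ra\le C\sum_m|h(m)|\,\|G_m\Omega\|^2\le\int G^2d\nu .
$$
Here $\nu$ is a summable combination of rotates of the spectral measure, independent of $G$. As $\nu$ is singular, the infimum over $G$ is zero.

\smallskip
{\em Step 2. At most one $\omega\in\cS(\ve,E)$ gives $W_2$ an absolutely continuous spectral measure.}

Let $\psi$ solve the eigenvalue equation of (\ref{qp}) at energy $E$, and let $\|\psi\|_n$ be its norm on $[0,n]$. In the system (\ref{1d}) take $\varphi(j)=F(j/n)\psi(j)$, with $F\in C_0^\infty(0,1)$ real and nonzero. Then $\|g\varphi\|\le C\|\psi\|_n/n$ and $|\la\varphi,g\varphi\ra|\le C\|\psi\|_n^2/n^2$. By (\ref{gl}), $|\la\varphi,\partial_1\hat h\varphi\ra|\le C\|\psi\|_n^2/n$. The left side equals the modulus of the Wronskian $\mathrm{Wr}(\bar\psi,\psi)$ times a factor of order $n$. By polarization, any two solutions satisfy, for large $n$ and uniformly in $\theta$,
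\begin{equation}\label{wr}
n^2|\mathrm{Wr}(\psi,\psi')|\le C(\|\psi\|_n^2+\|\psi'\|_n^2).
\end{equation}

Let $\omega$ be as in the claim, and diagonalize $W_2=e^{i\theta}$ on its GNS space. For almost every $\theta$, the vectors $\Omega_n(\theta)=(W_1^n\Omega)(\theta)$ solve the eigenvalue equation of (\ref{qp}). By cyclicity, any two consecutive ones span the fibre. Apply (\ref{wr}) to their components and integrate in $\theta$. This gives $n^2\int\|\Omega_0\wedge\Omega_1\|d\theta\le Cn$. So $W_2$ has simple spectrum and, by ergodicity, the fibres are one-dimensional almost everywhere and $W$ is irreducible. The states in question thus form a convex set of pure states, which proves the claim.

\smallskip
Call this state $\omega_{ac}$ if it exists. In its Weyl system $\ker g=\bC\Omega$, since distinct lines would give distinct states. The system $\overline{W(m_1,-m_2)}$ on the conjugate space has flux $\ve$, and in it $\hat h(k)$ is the conjugate of the original $\hat h(-k_1,k_2)$. By uniqueness, $D_{\omega_{ac}}$ is even in $k_1$. By Lemma \ref{mass} it is therefore a multiple of $k_1^2$ or of $k_2^2$.

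Every edge state is a convex combination of $\omega_{ac}$ and a state in which $W_2$ is singular. For the latter, $D(k)=k_2^2D(e_2)$ by Step 1 and positivity. So (\ref{crit}) follows from the last step.

\smallskip
{\em Step 3. It is impossible that $D_{\omega_{ac}}(k)=k_1^2/\gamma^2$ with $\gamma>0$, while $D(k)=k_2^2D(e_2)\not\equiv0$ in a second Weyl system.}

Suppose that both hold, and work in the direct sum of the two systems. We shall construct more independent solutions than there are Cauchy data. In the second system let $\Omega'$ be a unit vector in a spectral subspace on which $D(e_2)$ is bounded away from zero, and let $\Gamma=D(e_2)^{-1/2}$ there. By Step 1, the spectral measure of $W_1$ in $\Omega'$ has a density which is positive on a set of normalized Lebesgue measure $\vartheta>0$. For a small $\eta>0$, the functions
$$
u_1=y_2\sinh(\gamma(\eta-y_1))\,\Omega,\quad u_2=y_2\sinh(\gamma y_1)\,\Omega,\quad u_3=y_1(y_1-\eta)e^{\Gamma y_2}\Omega'
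$$
solve $(D(i\nabla)+1)u=0$. Cut them off outside a neighbourhood of $[-1,1]^2$, so that the corresponding $f_i$ vanish on that square.

Let $\delta=1/L$ and factor $x+x^2/d+\delta^2=(x+s)(x+s')/d$, with $s\to0$ and $s'\to d$. Put $\Psi_i=d^{-1}(h_\ve-E+s')J_\delta u_{i,\delta}$. By (\ref{sol}), (\ref{int}), Lemma \ref{hom} and dominated convergence,
\begin{equation}\label{rec}
(h_\ve-E+s)\Psi_i=\delta^2J_\delta f_i,\qquad\sup_x\|\Psi_i(x)-W(x)^*u_i(\delta x)\|\to0 .
\end{equation}
Let $\Psi=(\Psi_1,\Psi_2,\Psi_3)$, an $\cH^3$-valued function bounded uniformly in $L$.

The equation in (\ref{rec}) is a second order recursion in $x_1$. Let $\Psi'$ solve the homogeneous recursion with the data $\Psi(x)1_{|x_2|\le L}$ on the columns $x_1=0,1$. All values of $\Psi'$ lie in a space $\mathcal V$ of dimension at most $4L+2$. For $0\le x_1\le L$, the data and sources of $\Psi-\Psi'$ are bounded and vanish when $|x_2|\le L$. Choose $c>0$ with $\sum|V_l|e^{c|l|}<\infty$. Induction on $x_1$, in the supremum norm with weight $e^{c(L-|x_2|)}$, gives
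\begin{equation}\label{cone}
\|\Psi(x)-\Psi'(x)\|\le Ce^{-c(L-|x_2|-\Lambda x_1)},\qquad0\le x_1\le L,
\end{equation}
with $\Lambda\ge1$ depending only on $V$. Now fix $\eta$ so that $8\Lambda\eta<\vartheta/(4\Lambda)$. Let $I=\{|x_2|\le(1-2\Lambda\eta)L\}$ and consider the sets of lattice points
$$
\Sigma_1=\{0,1\}\times I,\quad\Sigma_2=\{\lfloor\eta L\rfloor,\lfloor\eta L\rfloor+1\}\times I,\quad\Sigma_3=\Big[\frac L{4\Lambda},\frac L{2\Lambda}\Big]\times\{0\}.
$$
By (\ref{cone}), $\sum\dist(\Psi(x),\mathcal V)^2=o(L)$, the sum being over their union.

On $\Sigma_i$, by (\ref{rec}), $\Psi(x)$ is uniformly within $o(1)$ of the vector $\Psi^0(x)$ whose only nonzero entry is the $i$-th one, $W(x)^*u_i(\delta x)$. The Gram matrix of the vectors $\Psi^0(x)$ is a direct sum of three blocks. Up to phases and the scalar factors in $u_i$, these are Toeplitz matrices. The first two have as $2\times2$ symbol the Gram matrix of $\Omega_0(\theta),\Omega_{-1}(\theta)$, which has rank one almost everywhere. The third is the Toeplitz matrix of the spectral measure of $W_1$ in $\Omega'$. The scalar factors are bounded away from zero except near $y_2=0$.

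Apply Szeg\H{o}'s eigenvalue distribution theorem to bounded minorants of these symbols. For every
$$
\beta<4(1-2\Lambda\eta)+\vartheta/(4\Lambda)
$$
there is $\beta'>0$ such that, for large $L$, the Gram matrix has at least $\beta L$ eigenvalues above $\beta'$. By the choice of $\eta$ we can take $\beta>4$. The sum $\sum\dist(\Psi^0(x),\mathcal V)^2$ is at least the sum of all the eigenvalues but the largest $\dim\mathcal V$. It is therefore at least $\beta'(\beta L-4L-2)$, which is not $o(L)$. This contradiction proves Theorem \ref{t2}. \qed

\bigskip
{\em Proof of Theorem \ref{t3}.}

Consider first $\mathsf H=h_\ve$. Let $\cM$ be the von Neumann algebra generated by $B(\fh)$ and $\mathcal A_\ve$ on $\ell^2(\bZ^2;\fh)$. Its elements have kernels of the form (\ref{model}). It carries the semifinite trace $\tau(a)=\Tr a(0)$, and $\|a\|_\tau^2:=\tau(a^*a)=\sum_m\|a(m)\|_2^2$.

\smallskip
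{\em Existence.} The velocity $\dot x_j=i[h_\ve,x_j]=-\partial_j\hat h$ belongs to $\cM\cap L^2(\cM,\tau)$. By the mean ergodic theorem its time averages converge in $L^2(\cM,\tau)$ to an operator $v_j\in\cM$ commuting with $h_\ve$. Being uniformly bounded, they also converge strongly. For $Y\in L^2(\cM,\tau)$ commuting with $h_\ve$ we have
\begin{equation}\label{ce}
\tau(Y\dot x_j)=\tau(Yv_j).
\end{equation}
With $x(t)=e^{ith_\ve}xe^{-ith_\ve}$, it follows that $k\cdot x(t)/t\to k\cdot v$ on the domain of $|x|$. Hence $e^{ik\cdot x(t)/t}\to e^{ik\cdot v}$ strongly. So $v_1$ and $v_2$ commute, and $\nu_\psi$ exists and is their joint spectral measure in $\psi$.

\smallskip
{\em Singular states have zero velocity.} Let $z=1_S(h_\ve)$, with $|S|=0$, be the projection onto the singular subspace, and $Y=zv_1$. After the gauge transformation $e^{i\ve x_1x_2/2}$, all elements of $\cM$ commute with translations in $x_2$. A Fourier transform decomposes them into operators $a_\theta$ on $\ell^2(\bZ;\fh)$. Let $\Pi$ be the indicator of $\{x_1\ge0\}$. By (\ref{symb}), $[h_\theta,\Pi]$ is of trace class. Since $\sum_{x_1}(\Pi(x+m)-\Pi(x))=m_1$,
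$$
\int\Tr\big(Y_\theta\,i[h_\theta,\Pi]\big)\frac{d\theta}{2\pi}=-i\sum_mm_1\Tr\big(Y(-m)h(m)\big)=\tau(Y\dot x_1)=\tau(zv_1^2).
$$
The integrand equals $i\Tr[h_\theta z_\theta,\,Y_\theta\Pi z_\theta]$, and $h_\theta z_\theta$ has purely singular spectrum. By the Carey--Pincus theorem \cite{CaP}, a self-adjoint operator with purely singular spectrum is the sum of a diagonal operator and a trace class operator. So any trace class commutator with it has trace zero. Hence $zv_1=0$, and likewise $zv_2=0$.

\smallskip
{\em Absolutely continuous states have nonzero velocity.} Otherwise there is a nonzero projection $z=1_{\{0\}}(v)1_B(h_\ve)$ with $\tau(z)<\infty$ and $\tau(z1_I(h_\ve))\le C|I|$ for all intervals $I$. Indeed, one takes $B$ away from $S$ and from $0$, inside a set where the density of the measure $\tau(1_{\{0\}}(v)1_{(\cdot)}(h_\ve))$ is bounded.

Let $q$ be a continued fraction denominator and let $\Pi_q$ truncate a symbol to $[-q,q]^2$. For a projection $z'$ of finite trace, Lemma \ref{sieve} gives
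$$
\|\Pi_qz'\|_\tau^2\le\tau(z')\|\Pi_qz'\|\le\tau(z')\sqrt{15q}\,\|\Pi_qz'\|_\tau,
$$
that is, $\|\Pi_qz'\|_\tau^2\le15q\,\tau(z')^2$. Put $z_\lambda=z1_{[\lambda,\lambda+1/T]}(h_\ve)$. By Plancherel's theorem in $\lambda$,
$$
\frac1T\int_0^T\|\Pi_q(e^{-ith_\ve}z)\|_\tau^2\,dt\le CT\int\|\Pi_qz_\lambda\|_\tau^2\,d\lambda\le CTq\int\tau(z_\lambda)^2d\lambda\le C\frac qT\,\tau(z).
$$
Let $\phi_i$ be an orthonormal basis of $\fh$. The integrand on the left is the total mass in $[-q,q]^2$ of the vectors $e^{-ith_\ve}z(\phi_i\otimes\delta_0)$. These vectors have zero asymptotic velocity, and their squared norms add up to $\tau(z)$. So for $T=Mq$, with $M$ fixed and $q\to\infty$, the left side tends to $\tau(z)$. For $M>C$ this is a contradiction, and part i is proved.

\smallskip
{\em Directions.} Let $z$ be the spectral projection of $|h_\ve|$ for $(\eta,\infty)$, $\eta>0$, so that $\tau(z)<\infty$. Choose a maximal abelian subalgebra $\mathcal B$ of $z\cM z$ containing $zh_\ve$, $zv_1$ and $zv_2$. Write $\mathcal B=L^\infty(\mathcal Y,\nu)$, with $\nu$ induced by $\tau$.

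The $C^*$-algebra $\mathcal K(\fh)\otimes\mathcal A_\ve$ acts on $L^2(\cM,\tau)z$ from the left, and its commutant is the right action of $z\cM z$. The decomposition of a representation over a maximal abelian subalgebra of its commutant has almost all fibres irreducible \cite[8.5]{Di}. So the fibres over $\mathcal Y$ are given by irreducible Weyl systems, and the vector $z$ decomposes into unit vectors $\Omega_y$. Since $h_\ve z=zh_\ve$, these are eigenvectors of $\hat h$. Applying (\ref{ce}) to all $Y\in\mathcal B$ gives $v_j(y)=-\la\Omega_y,\partial_j\hat h\,\Omega_y\ra$ almost everywhere. By (\ref{vel}), $v(y)$ is almost everywhere parallel to a lattice vector. As $\eta$ is arbitrary and $v=0$ on $\ker h_\ve$, part ii follows.

\smallskip
{\em The operator (\ref{cont}).} Magnetic translations identify $L^2(\bR^2)$ with $\ell^2(\bZ^2;\fh)$, $\fh=L^2([0,1)^2)$. The two position operators differ by a bounded operator. For real $F\in C_0^\infty(\bR)$, the operator $F(\mathsf H)$ commutes with the magnetic translations, so it has the form (\ref{model}) with flux $\pm\ve$.

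Its blocks between unit cells decay in norm faster than any power of the distance \cite{GK}, and they are uniformly of trace class by the diamagnetic inequality. Hence they decay rapidly in Hilbert--Schmidt norm. Writing $F=FF_1$ with $F_1\in C_0^\infty$ gives (\ref{symb}).

If $\psi$ has bounded spectral support and $F(\lambda)=\lambda$ there, then $\mathsf H$ and $F(\mathsf H)$ give $\psi$ the same evolution and the same spectral measure. So the theorem holds for $\psi$. Such vectors are dense, and the distribution of $x/t$ depends continuously on $\psi$ in total variation, uniformly in $t$. The theorem therefore holds for all $\psi$. \qed

\begin{thebibliography}{99}
\bibitem{AK} J. Asch, A. Knauf, Motion in periodic potentials, Nonlinearity 11 (1998), 175--200.
\bibitem{AMS} J. Avron, P. van Mouche, B. Simon, On the measure of the spectrum for the almost Mathieu operator, Commun. Math. Phys. 132 (1990), 103--118.
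\bibitem{BBC} A. Barelli, J. Bellissard, F. Claro, Magnetic-field-induced directional localization in a 2D rectangular lattice, Phys. Rev. Lett. 83 (1999), 5082.
\bibitem{BJK} S. Becker, S. Jitomirskaya, I. Krasovsky, Critical almost Mathieu operator: hidden singularity, gap continuity, and the Hausdorff dimension of the spectrum, arXiv:1909.04429.
\bibitem{BB} S. Beckus, J. Bellissard, Continuity of the spectrum of a field of self-adjoint operators, Ann. Henri Poincar\'e 17 (2016), 3425--3442.
\bibitem{Be} J. Bellissard, Lipshitz continuity of gap boundaries for Hofstadter-like spectra, Commun. Math. Phys. 160 (1994), 599--613.
\bibitem{BGS} J. Bellissard, I. Guarneri, H. Schulz-Baldes, Phase-averaged transport for quasi-periodic Hamiltonians, Commun. Math. Phys. 227 (2002), 515--539.
\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma, A. Yadin, Disorder, entropy and harmonic functions, Ann. Probab. 43 (2015), 2332--2373.
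\bibitem{CaP} R. W. Carey, J. D. Pincus, Unitary equivalence modulo the trace class for self-adjoint operators, Amer. J. Math. 98 (1976), 481--514.
\bibitem{Co} H. D. Cornean, On the Lipschitz continuity of spectral bands of Harper-like and magnetic Schr\"odinger operators, arXiv:0912.0153.
\bibitem{CP} H. D. Cornean, R. Purice, Spectral edge regularity of magnetic Hamiltonians, arXiv:1406.6624.
\bibitem{Di} J. Dixmier, $C^*$-algebras, North-Holland, 1977.
\bibitem{GK} F. Germinet, A. Klein, Operator kernel estimates for functions of generalized Schr\"odinger operators, Proc. Amer. Math. Soc. 131 (2003), 911--920.
\bibitem{Gu} I. Guarneri, Spectral properties of quantum diffusion on discrete lattices, Europhys. Lett. 10 (1989), 95--100.
\bibitem{HR} U. Haagerup, M. R{\o}rdam, Perturbations of the rotation $C^*$-algebras and of the Heisenberg commutation relation, Duke Math. J. 77 (1995), 627--656.
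\bibitem{HS} B. Helffer, J. Sj\"ostrand, Analyse semi-classique pour l'\'equation de Harper II, M\'em. Soc. Math. France 40 (1990).
\bibitem{JM} S. Jitomirskaya, C. A. Marx, Analytic quasi-periodic Schr\"odinger operators and rational frequency approximants, arXiv:1201.4199.
\bibitem{KV} C. Kipnis, S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, Commun. Math. Phys. 104 (1986), 1--19.
\bibitem{La} Y. Last, Zero measure spectrum for the almost Mathieu operator, Commun. Math. Phys. 164 (1994), 421--432.
\bibitem{Mo} H. L. Montgomery, The analytic principle of the large sieve, Bull. Amer. Math. Soc. 84 (1978), 547--567.
\bibitem{Ne} G. Nenciu, On the smoothness of gap boundaries for generalized Harper operators, arXiv:math-ph/0309009.
\bibitem{NM} S. P. Novikov, A. Ya. Maltsev, Topological phenomena in normal metals, Physics--Uspekhi 41 (1998), 231--239.
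\bibitem{RB} R. Rammal, J. Bellissard, An algebraic semi-classical approach to Bloch electrons in a magnetic field, J. Phys. France 51 (1990), 1803--1830.
\bibitem{Ri} N. Riedel, Almost Mathieu operators and rotation $C^*$-algebras, Proc. London Math. Soc. 56 (1988), 281--302.
\bibitem{Wi} M. Wilkinson, An example of phase holonomy in WKB theory, J. Phys. A 17 (1984), 3459--3476.
\end{thebibliography}

\end{document}
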